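\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cEnd{\mathcal{E}nd}
\def\ch{\operatorname{ch}}

\begin{document}

\title{Pointed Du Val curves without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Tarasca that a general pointed Du Val curve is Brill-Noether general. It uses only the Riemann-Roch formula for one vector bundle and the Wronskian, and it applies to \emph{every} smooth Du Val curve. The same argument covers their $2$-pointed curves on decomposable elliptic ruled surfaces.
\end{abstract}

\maketitle

The pointed Brill-Noether Theorem says that on a general pointed curve, ramification at the marked point imposes the expected number of conditions on linear series. Let $C$ be a smooth connected complex projective curve of genus $g$ and let $p\in C$. If the sections of $\ell=(L,V)\in G^r_d(C)$ vanish at $p$ to orders $a_0<\cdots<a_r$, the \emph{ramification sequence} of $\ell$ is $\alpha^{\ell}_i(p):=a_i-i$. Its sum $w(\ell,p)$ is the \emph{weight} of $\ell$ at $p$. We set
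$$
\rho(g,r,d):=g-(r+1)(g-d+r) \quad\mbox{and}\quad \rho(\ell,p):=\rho(g,r,d)-w(\ell,p).
$$
A Schubert index $\alpha:0\leq\alpha_0\leq\cdots\leq\alpha_r\leq d-r$, of weight $w(\alpha):=\sum\alpha_i$, defines the closed subset $G^r_d(C,p,\alpha)\subset G^r_d(C)$ where $\alpha^{\ell}(p)\geq\alpha$. One calls $[C,p]$ \emph{Brill-Noether general} if all these loci are empty or of the expected dimension
$$
\rho(g,r,d,\alpha):=\rho(g,r,d)-w(\alpha).
$$
Eisenbud and Harris \cite{EH86}, \cite{EH87} proved that a general pointed curve has this property. Farkas and Tarasca \cite{FT} found explicit smooth examples in all genera among the Du Val curves, whose unpointed Brill-Noether theory is due to Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS}.

\vskip 4pt

These curves are defined as follows. Let $S$ be the blow-up of $\PP^2$ at nine points of a smooth cubic, with exceptional curves $E_1,\ldots,E_9$. Write $H$ for the class of a line and $J\in|-K_S|$ for the strict transform of the cubic. As in \cite{FT}, we assume that the nine points are \emph{general}, in the sense that the multiples of $J$ are the only effective divisors $D\equiv eH-\sum\nu_iE_i$ with all $\nu_i\geq0$ and $D\cdot J=0$. An explicit general set of points in $\PP^2(\mathbb Q)$ is given in \cite{ABFS} Section 5. For $g\geq1$, consider the linear system
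$$
L_g:=\bigl|3gH-gE_1-\cdots-gE_8-(g-1)E_9\bigr|=|gJ+E_9|.
$$
Its general member is a smooth curve of genus $g$, see \cite{ABFS} Lemma 2.4. For $C\in L_g$ one has
\begin{equation}\label{numbers}
J^2=0,\qquad C\cdot J=1,\qquad C^2=2g-1.
\end{equation}
A \emph{pointed Du Val curve} is a smooth curve $C\in L_g$, marked at the point $p$ where it meets $J$. (In \cite{FT} the point $p$ is blown up as well, which does not change $[C,p]$.)

\begin{thm}\label{main1}
Every pointed Du Val curve $[C,p]$ is Brill-Noether general. Precisely, $\rho(\ell,p)\geq0$ for all linear series $\ell$ on $C$, and each nonempty $G^r_d(C,p,\alpha)$ has pure dimension $\rho(g,r,d,\alpha)$.
\end{thm}

For a general $C\in L_g$, this is \cite{FT} Theorem 1. For an arbitrary smooth $C$, the results of \cite{FT} exclude the linear series whose existence is a purely divisorial condition on $\mathcal M_{g,1}$, see the comment following Corollary 1 there.

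\vskip 4pt

The proof in \cite{FT} is an induction on $g$, in which $C$ acquires $J$ as an elliptic tail. It depends on the construction of the variety of limit linear series, on the behaviour of its dimension under specialization \cite{EH86}, and on the $2$-pointed Brill-Noether Theorem in genus one, see \cite{Os} Lemma 2.1. The short proofs of Osserman \cite{Os} and Pflueger \cite{Pf} for curves with general moduli also degenerate to elliptic components. None of these tools is needed below, and the curve $C$ stays fixed throughout.

We follow instead Lazarsfeld \cite{La}, who attaches to a linear series a vector bundle on the ambient surface, shows that it is simple, and applies Riemann-Roch. The work closest to ours is \cite{ABFS} Theorem 3.2, where this bundle is used for unpointed Du Val curves and its simplicity is traced to the equality $C\cdot J=1$. Lazarsfeld's bundle, the kernel of $V\otimes\OO_S\to L$, does not see the marked point. The step which to our knowledge is new is to replace it by
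$$
F:=\mathrm{Ker}\Bigl\{\OO_S(a_0J)\oplus\cdots\oplus\OO_S(a_rJ)\longrightarrow L\Bigr\}.
$$
The twists change nothing on $S\setminus J$ and have degree zero on $J$, so $F$ is still simple. They do enter the Riemann-Roch formula, which for $\ell$ without base points away from $p$ becomes
$$
2\rho(\ell,p)=h^1(S,\cEnd\,F).
$$
Hence $\rho(\ell,p)\geq 0$. The dimension statement follows, because in a complete $k$-dimensional family of linear series the weight at $p$ always jumps by at least $k$.

\subsection{Two marked points on elliptic ruled surfaces}
Let $\eta$ be a non-torsion line bundle of degree zero on an elliptic curve $E$. The ruled surface $\phi:Y:=\PP(\OO_E\oplus\eta)\to E$ has disjoint sections $J_0$ and $J_1$, with normal bundles $\eta$ and $\eta^{\vee}$. Let $f$ be a fibre of $\phi$ and let $g\geq 1$. A smooth curve $C\in|gJ_0+f|$ has genus $g$. It meets $J_1$ in a single point $p$ and $J_0$ in a single point $q$. We write $G^r_d\bigl(C,(p,\alpha),(q,\beta)\bigr):=G^r_d(C,p,\alpha)\cap G^r_d(C,q,\beta)$.

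\begin{thm}\label{main2}
For every smooth curve $C\in|gJ_0+f|$ and all Schubert indices $\alpha$ and $\beta$, the variety $G^r_d\bigl(C,(p,\alpha),(q,\beta)\bigr)$ is empty or of pure dimension $\rho(g,r,d)-w(\alpha)-w(\beta)$.
\end{thm}

For a general $C$, this is \cite{FT} Theorem 2. Section \ref{sect1} contains the whole proof of Theorem \ref{main1}, and Section \ref{sect2} adapts it to Theorem \ref{main2}.

\section{Pointed Du Val curves and vector bundles}\label{sect1}

Set $U:=S\setminus J$. The generality of the nine points is used only through the following fact.

\begin{lem}\label{open}
Every effective divisor $D$ on $S$ which meets $U$ satisfies $D\cdot J>0$. Every regular function on $U$ is constant.
\end{lem}

\begin{proof}
Since $J^2=0$, we may assume that $D\neq J$ is an irreducible curve, so that $D\cdot J\geq0$. If $D=E_i$, then $D\cdot J=1$. Otherwise all $\nu_i=D\cdot E_i$ are non-negative, and $D\cdot J\neq0$ by generality.

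Suppose $u\in H^0(U,\OO_U)$ is not constant. After subtracting a constant, $u$ has a zero in $U$. Then $\mathrm{div}(u)=D+mJ$, where $m\in\mathbb Z$ and $D$ is effective and meets $U$. This gives $0=\mathrm{div}(u)\cdot J=D\cdot J>0$, a contradiction.
\end{proof}

Fix a pointed Du Val curve $[C,p]$ and a linear series $\ell=(L,V)\in G^r_d(C)$ without base points on $C\setminus\{p\}$. Choose a basis $s_0,\ldots,s_r$ of $V$ with vanishing orders $a_0<\cdots<a_r$ at $p$. Since $J$ cuts out the divisor $p$ on $C$, the section $s_i$ defines a map
$$
\OO_S(a_iJ)\longrightarrow\OO_C(a_ip)\longrightarrow L,
$$
which is surjective at $p$. Over $U$, the sum of these maps is the evaluation map $V\otimes\OO_U\to L_{|C\cap U}$, which is surjective too. We obtain an exact sequence
\begin{equation}\label{bundle}
0\longrightarrow F\longrightarrow A:=\bigoplus_{i=0}^r\OO_S(a_iJ)\longrightarrow L\longrightarrow0.
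\end{equation}
As $L$ is a line bundle on a divisor in $S$, the kernel $F$ is locally free of rank $r+1$. By Lemma \ref{open} we have $H^0(U,A)=V$, and this space injects into $H^0(C\cap U,L)$. Moreover $c_1(F)=c_1(A)-C$. Therefore
\begin{equation}\label{facts}
H^0(U,F)=0\quad\mbox{and}\quad c_1(F)\cdot J=-1.
\end{equation}

\begin{lem}\label{simple}
Every endomorphism of $F$ is a scalar.
\end{lem}

\begin{proof}
We claim that $c_1(G)\cdot J\leq-1$ for every nonzero coherent subsheaf $G\subset F$. The double dual of $G$ is locally free, lies in $F$ and has the same first Chern class, so we may assume that $G$ is locally free. Since $G\subset A$, there is a sum $B$ of $\mathrm{rk}(G)$ of the summands of $A$ such that the projection $G\to B$ is generically an isomorphism. Let $D\equiv c_1(B)-c_1(G)$ be the divisor of its determinant. If $D$ missed $U$, then $G_{|U}\cong B_{|U}$ would be trivial, contradicting $H^0(U,F)=0$. Thus $D$ meets $U$, and Lemma \ref{open} gives $c_1(G)\cdot J=-D\cdot J\leq-1$, as claimed.

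Suppose $\varphi$ is a non-scalar endomorphism of $F$. Subtracting an eigenvalue of $\varphi$ at one point, we may assume that the constant $\det(\varphi)$ is zero. Then the kernel and the image of $\varphi$ are both nonzero subsheaves of $F$, and
$$
-1=c_1(F)\cdot J=c_1(\mathrm{Ker}\,\varphi)\cdot J+c_1(\mathrm{Im}\,\varphi)\cdot J\leq-2,
$$
a contradiction.
\end{proof}

\begin{prop}\label{ineq}
Every linear series $\ell\in G^r_d(C)$ satisfies $\rho(\ell,p)\geq0$.
\end{prop}

\begin{proof}
Removing a base point other than $p$ lowers $\rho(\ell,p)$ by $r+1$. We may thus assume that there is none, and form the bundle $F$. Put $a:=\sum a_i=w(\ell,p)+\binom{r+1}{2}$. As a sheaf on $S$, the line bundle $L$ has Chern character $(0,\,C,\,d-\frac12C^2)$. So (\ref{numbers}) and (\ref{bundle}) give
$$
c_1(F)^2=(aJ-C)^2=2g-1-2a\quad\mbox{and}\quad 2\ch_2(F)=2g-1-2d.
$$
By Riemann-Roch,
\begin{align}
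\chi(\cEnd\,F)&=(r+1)^2\chi(\OO_S)+2(r+1)\ch_2(F)-c_1(F)^2\label{rr}\\
&=(r+1)^2+r(2g-1)-2(r+1)d+r(r+1)+2w(\ell,p)\notag\\
&=1-2\rho(\ell,p).\notag
\end{align}
Lemma \ref{simple} says that $h^0(\cEnd\,F)=1$. By Serre duality, $H^2(\cEnd\,F)$ is dual to $\mathrm{Hom}(F,F(-J))$. This space is zero, since a nonzero scalar does not vanish along $J$. Hence $2\rho(\ell,p)=h^1(\cEnd\,F)\geq0$.
\end{proof}

It remains to turn this bound on weights into a bound on dimensions. The idea of doing so goes back to Eisenbud and Harris, see \cite{EH83} for linear series on $\PP^1$. The last step of the proof below is an elementary form of the ampleness of the divisor $p+C_{m-1}$ in the symmetric product $C_m$, see \cite{ACGH} Chapter VII. We claim no novelty for the lemma.

\begin{lem}\label{jump}
Let $[C,p]$ be any smooth pointed curve, and let $Z\subset G^r_d(C,p,\alpha)$ be an irreducible closed subset. Then $w(\ell,p)\geq w(\alpha)+\dim Z$ for some $\ell\in Z$.
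\end{lem}

\begin{proof}
For $\ell=(L,V)$, the Wronskian of a basis of $V$ is a section of $M:=L^{\otimes(r+1)}\otimes\omega_C^{\otimes r(r+1)/2}$. For a basis $t^{a_i}+\cdots$ in a local coordinate $t$ at a point $x$, its leading term is $\prod_{i<j}(a_j-a_i)\cdot t^{w(\ell,x)}$. So the Wronskian is nonzero, with divisor $R(\ell)=\sum_x w(\ell,x)\,x$. The construction works in families and defines a morphism of projective varieties $R:G^r_d(C)\to C_N$, where $N=\deg M$.

This morphism is finite. Indeed, $R(\ell)$ determines $L^{\otimes(r+1)}$, which leaves finitely many choices for $L$. For fixed $L$, the Wronskian is linear on $\bigwedge^{r+1}H^0(C,L)$. Thus $R:\mathrm{Gr}\bigl(r+1,H^0(C,L)\bigr)\to|M|$ pulls $\OO(1)$ back to the ample Pl\"ucker bundle, and contracts no curve.

Put $k:=\dim Z$ and $m:=N-w(\alpha)$. It follows that the closed set
$$
T:=\bigl\{(x_1,\ldots,x_m)\in C^m:\ w(\alpha)\,p+x_1+\cdots+x_m\in R(Z)\bigr\}
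$$
has dimension $k$. If $k>0$, some coordinate is non-constant on a $k$-dimensional component of $T$. It maps that component onto $C$, so it equals $p$ on a closed subset of dimension $k-1$. Repeating this with the remaining coordinates, we reach a point of $T$ with $k$ coordinates equal to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Proposition \ref{ineq}. Let $Z$ be a component of $G^r_d(C,p,\alpha)$ and take $\ell\in Z$ as in Lemma \ref{jump}. Then
$$
w(\alpha)+\dim Z\leq w(\ell,p)\leq\rho(g,r,d),
$$
that is, $\dim Z\leq\rho(g,r,d,\alpha)$.

The opposite inequality is the standard count, valid on any curve. Fix an effective divisor $\Delta$ on $C\setminus\{p\}$ of degree $n\gg0$. The pairs $(L,V)$, with $L\in\mathrm{Pic}^d(C)$ and $V\subset H^0(C,L(\Delta))$ of dimension $r+1$, form a smooth variety of dimension $\rho(g,r,d)+(r+1)n$. In it, $G^r_d(C,p,\alpha)$ is cut out by the $(r+1)n$ local equations expressing that $V$ vanishes on $\Delta$, and by a Schubert condition of codimension $w(\alpha)$.
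\end{proof}

\section{Two-pointed curves on elliptic ruled surfaces}\label{sect2}

On the surface $Y$ of Theorem \ref{main2}, the sections $J_0$ and $J_1$ are numerically equivalent, and
$$
K_Y\equiv-J_0-J_1,\qquad\chi(\OO_Y)=0,\qquad J_0^2=0,\qquad C\cdot J_0=1,\qquad C^2=2g.
$$
We now set $U:=Y\setminus(J_0\cup J_1)$.

\begin{lem}\label{open2}
Every effective divisor $D$ on $Y$ which meets $U$ satisfies $D\cdot J_0>0$. Every regular function on $U$ is constant.
\end{lem}

\begin{proof}
We may assume that $D\neq J_0,J_1$ is an irreducible curve. If $D\cdot J_0=0$, then $D$ is disjoint from both sections. Write $\OO_Y(D)=\OO_Y(mJ_0)\otimes\phi^*\xi$, with $\xi\in\mathrm{Pic}(E)$. Restriction to $J_1$ shows that $\xi$ is trivial. Restriction to $J_0$ then shows that $\eta^{\otimes m}$ is trivial, so $m=0$ and $D\equiv0$, which is absurd. The second assertion follows from the first as in Lemma \ref{open}.
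\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that every $\ell=(L,V)\in G^r_d(C)$ satisfies
$$
\rho(\ell,p,q):=\rho(g,r,d)-w(\ell,p)-w(\ell,q)\geq0.
$$
As before, we may assume that $\ell$ has no base points on $C\cap U$. Any two flags in a vector space have a common adapted basis. So $V$ has a basis $s_0,\ldots,s_r$ whose orders $a_i$ at $p$ are distinct and whose orders $b_i$ at $q$ are distinct. It defines an exact sequence
$$
0\longrightarrow F\longrightarrow A:=\bigoplus_{i=0}^r\OO_Y(a_iJ_1+b_iJ_0)\longrightarrow L\longrightarrow0.
$$
The summands of $A$ are trivial on $U$ and have degree zero on $J_0$. We have $c_1(F)\cdot J_0=-1$, and Lemma \ref{open2} gives $H^0(U,F)=0$. The proof of Lemma \ref{simple} therefore applies word for word, with $J_0$ in place of $J$ and Lemma \ref{open2} in place of Lemma \ref{open}. Thus $h^0(\cEnd\,F)=1$, and $h^2(\cEnd\,F)=\dim\mathrm{Hom}\bigl(F,F(-J_0-J_1)\bigr)=0$.

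This time $\ch_2(F)=g-d$ and $c_1(F)^2=2g-2\sum(a_i+b_i)$, where $\sum(a_i+b_i)=w(\ell,p)+w(\ell,q)+r(r+1)$. The Riemann-Roch formula (\ref{rr}) on $Y$ gives
$$
1\geq\chi(\cEnd\,F)=2(r+1)(g-d)-2g+2\sum_{i=0}^r(a_i+b_i)=-2\rho(\ell,p,q).
$$
Since $\rho(\ell,p,q)$ is an integer, it is non-negative.

Now let $Z$ be a component of $G^r_d\bigl(C,(p,\alpha),(q,\beta)\bigr)$. Lemma \ref{jump} provides $\ell\in Z$ with $w(\ell,p)\geq w(\alpha)+\dim Z$. As $w(\ell,q)\geq w(\beta)$, we obtain $\dim Z\leq\rho(g,r,d)-w(\alpha)-w(\beta)$. The opposite inequality follows from the count that ends Section \ref{sect1}, with $\Delta$ avoiding $q$ and a second Schubert condition imposed at $q$.
\end{proof}

\end{document}
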